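\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bN}{\mathbb N}
\newcommand{\cont}{{2^{\aleph_0}}}
\newcommand{\cerCF}{\mathrm{co}\text{-}\omega\mathrm{erCF}}
\newcommand{\cP}{\mathcal P}
\newcommand{\val}{\operatorname{val}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\dpt}{\operatorname{depth}}
\newcommand{\ii}{{\bar\imath}}
\newcommand{\jj}{{\bar\jmath}}
\newcommand{\ul}{\underline}

\begin{document}

\title[Large cliques in $\omega$-automatic hypergraphs]{When do $\omega$-automatic hypergraphs have large co-context-free cliques?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuske proved that uncountable $\omega$-automatic graphs have co-context-free homogeneous sets of size $\cont$. We extend this to colourings of $k$-sets, with the optimal number of $(k-1)!$ colours.

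We also determine when the colour can be prescribed. An $\omega$-automatic graph with a clique of size $\aleph_2$ has a perfect co-context-free clique, while size $\aleph_1$ does not suffice. Hence cliques of size $\cont$ can always be chosen in Kuske's class of languages if and only if the continuum hypothesis fails. For hypergraphs, size $\aleph_\omega$ suffices, and from arity five on this bound cannot be lowered in ZFC.
\end{abstract}

\maketitle

\section*{Introduction}

Ramsey's theorem fails at the continuum: Sierpi\'nski \cite{Sie33} found a graph on the real line whose cliques and anticliques are all countable. Kuske \cite{Kus10} showed that no such graph can be presented by B\"uchi automata. By his main theorem, every $\omega$-automatic finite colouring of the pairs from an uncountable set has a homogeneous set of size $\cont$. This set is named by a language from $\cerCF$, a small class of complements of context-free $\omega$-languages.

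That theorem has two limitations. It is about pairs only, and Kuske gave a colouring of triples without uncountable homogeneous sets. It also gives no control over the colour. He therefore asked whether a graph can have large cliques although none of them is named by a language from $\cerCF$. (His further question on Ramsey quantifiers, which concerns countably infinite cliques, was answered by Wang and Wang \cite{WW26}.)

We address both points. Our basic result is that an $\omega$-automatic hypergraph with a perfect clique has one in $\cerCF$ (Theorem~\ref{T-basis}). Its proof extends Kuske's theorem to all arities: an $\omega$-automatic colouring of $k$-sets takes at most $(k-1)!$ colours on some set of size $\cont$ with names in $\cerCF$. A description of this set can be computed, and the number $(k-1)!$ is optimal (Theorem~\ref{T-degree}). Without the bound on the complexity of the set, this follows from the theorems of Blass \cite{Bla81} and Silver \cite{Sil80}.

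We then ask which cardinalities force a perfect clique. For graphs the answer is exactly $\aleph_2$ (Theorems~\ref{T-aleph2} and~\ref{T-negative}). So the situation that Kuske asked about occurs if and only if the continuum hypothesis CH holds (Corollary~\ref{C-CH}). The bound $\aleph_2$ has no topological explanation: by Shelah \cite{She99}, for every countable $\alpha$ it is consistent that an $F_\sigma$ graph has a clique of size $\aleph_\alpha$ and no perfect clique. For hypergraphs we obtain the bound $\aleph_\omega$ (Theorem~\ref{T-alephomega}), which is optimal for every arity $k\ge5$.

For Theorem~\ref{T-basis}, we cut a perfect clique into interchangeable blocks and find a word that can be inserted freely between them. The numbers of insertions then spell out a computation, which tells a pushdown automaton which blocks to expect. This uses the classical fact that invalid computations are context-free \cite{Har67}. For effectiveness we rely, as Kuske does, on B\'ar\'any, Kaiser and Rubin \cite{BKR08}. Theorem~\ref{T-alephomega} combines finite approximations, in the spirit of \cite{She99,KuS03}, with the combinatorial lemma behind Shelah's two-cardinal theorem \cite{She77}. The counterexamples adapt to automata the idea of covering an uncountable square by countably many continuous functions, due to Kubi\'s and Vejnar \cite{KV12}.

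\section{Preliminaries}

Throughout, $k\ge2$ and $\ul n=\{1,\dots,n\}$. By $[V]^k$ we mean the set of subsets of $V$ with $k$ elements.

\subsection{$\omega$-languages}

Let $\Sigma$ be a finite ordered alphabet. Words are compared lexicographically, $x[s,t)$ is the factor of $x$ at the positions $s,\dots,t-1$, and $\Delta(x,y)$ is the first position where $x\ne y$ differ. We identify a $k$-tuple of words of the same length with a word over $\Sigma^k$. A relation $R\subseteq(\Sigma^\omega)^k$ is \emph{$\omega$-automatic} if a B\"uchi automaton accepts it. Equivalently, it is a union of fibres of a homomorphism $\eta$ from the words over $\Sigma^k$ into a finite $\omega$-semigroup $(S_+,S_\omega)$; we then say that $\eta$ \emph{recognises} $R$. Such relations are Borel, and one homomorphism recognising finitely many given ones can be computed.

As in \cite{Kus10}, $\cerCF$ consists of the complements of the finite unions $\bigcup_iU_iV_i^\omega$ with $U_i$ context-free and $V_i$ regular. All these sets are Borel. The class $\boldsymbol\Lambda$ consists of the $\omega$-languages into which $(\mathbb R,\le)$ embeds. A set is \emph{perfect} if it is nonempty, closed, and without isolated points. Our languages will belong to the class
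\[
 \cP=\{H\text{ perfect}\mid \Sigma^\omega\setminus H=U\Sigma^\omega\text{ for some context-free }U\subseteq\Sigma^*\},
\]
which is contained in $\cerCF\cap\boldsymbol\Lambda$.

\subsection{Ramsey theory of perfect sets}

Let $\bar x=(x_1\le\dots\le x_n)$ be a tuple of $\omega$-words. Its \emph{splits} are the numbers $\Delta(x_i,x_{i+1})$ with $x_i\neq x_{i+1}$. Its \emph{pattern} lists these indices $i$ in the order of increasing splits, ties being broken by the index. Thus an \emph{$n$-pattern} is a list over $\ul{n-1}$ without repetitions. It is \emph{complete} if it has $n-1$ entries. There are $(n-1)!$ complete $n$-patterns.

Let $P\ne\emptyset$ have no isolated points, and let $\bar x$ be a tuple from $P$ with $x_i=x_{i+1}$. Choose $y<y'$ in $P$ close to $x_i$. Replace the entries equal to $x_i$ by $y$ up to index $i$, and by $y'$ after it. This appends $i$ to the pattern and preserves prefixes of any prescribed length. Hence \emph{every pattern is realised in $P$, with successive splits as far apart as we wish}.

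A set is \emph{skew} if $x<y$, $x'<y'$ and $\Delta(x,y)=\Delta(x',y')=t$ imply $x[0,t+1)=x'[0,t+1)$ for its elements. Every perfect set has a skew perfect subset. The splits of a tuple from a skew set are distinct. Since $\Delta(x_i,x_j)$ is the least split between $i$ and $j$, the pattern $p$ of such a tuple determines that of $\bar x_\ii=(x_{i_1},\dots,x_{i_k})$ for every $\ii=(i_1\le\dots\le i_k)$. We denote the latter pattern by $p|\ii$.

\begin{theorem}[Blass \cite{Bla81}]\label{T-Blass}
If the strictly increasing $n$-tuples from a perfect set are coloured continuously with finitely many colours, then at most $(n-1)!$ colours occur on some perfect subset.
\end{theorem}

Adding the pattern to the colour, we obtain a perfect subset on which the colour depends on the pattern only.

All our perfect sets are built along one fixed tree. For $2^m\le n<2^{m+1}$ let $s_n=2(n-2^m)+1$. Let $\pi_n:\ul{n+1}\to\ul n$ be the nondecreasing surjection that identifies $s_n$ and $s_n+1$. A \emph{branch} is a sequence $(i_n)_{n\ge1}$ with $i_n\in\ul n$ and $\pi_n(i_{n+1})=i_n$. Every branch satisfies $i_n=s_n$ infinitely often, so the branches form a Cantor space. Suppose $g_{n,j}$ ($n\ge1$, $j\in\ul{n+1}$) are words whose length depends on $n$ only, with $g_{n,s_n}\ne g_{n,s_n+1}$. Then $(i_n)\mapsto g_{1,i_2}g_{2,i_3}\cdots$ is continuous and injective. Its image is perfect; we call it the set \emph{generated} by the words $g_{n,j}$.

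\subsection{$\omega$-automatic partitions and hypergraphs}

A \emph{$(k,\ell)$-partition} $(V,E_1,\dots,E_\ell)$ divides $[V]^k$ into the \emph{colours} $E_i$. Given a surjection $h$ from a set $L\subseteq\Sigma^\omega$ of \emph{names} onto $V$, and $E\subseteq[V]^k$, put
\[
 R_E=\{\bar x\in L^k\mid\{h(x_1),\dots,h(x_k)\}\in E\}.
\]
The pair $(L,h)$ is an \emph{$\omega$-automatic presentation} if $L$, the kernel of $h$ and all $R_{E_i}$ are $\omega$-automatic. Extending Kuske's notation, we write
\[
 (\kappa,\omega\mathsf A)\to(\lambda,\mathcal C)^k_{\ell,d}
\]
if every such presentation with $|V|=\kappa$ admits a language $H\subseteq L$ from $\mathcal C$ such that $|h(H)|=\lambda$ and $[h(H)]^k$ meets at most $d$ colours. His main theorem is $(\cont,\omega\mathsf A)\to(\cont,\cerCF\cap\boldsymbol\Lambda)^2_{\ell,1}$.

It is convenient to work with names only. A \emph{$k$-graph} is a symmetric relation $R\subseteq(\Sigma^\omega)^k$ that consists of injective tuples. A \emph{clique} is a set all of whose injective $k$-tuples lie in $R$. If $E$ is a union of colours, then $R_E$ is an $\omega$-automatic $k$-graph. An infinite set $X$ is a clique of $R_E$ iff $X\subseteq L$, $h$ is injective on $X$, and $[h(X)]^k\subseteq E$. So results on $k$-graphs apply to all presentations, injective or not.

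We prove the following.
\begin{enumerate}[(1)]
\item $(\cont,\omega\mathsf A)\to(\cont,\cP)^k_{\ell,(k-1)!}$ for all $k,\ell\ge2$, see Theorem~\ref{T-degree}.
\item An $\omega$-automatic $k$-graph has a clique in $\cP$ if it has a perfect clique, or if $k=2$ and it has a clique of size $\aleph_2$, or if it has cliques of all sizes $\aleph_n$, see Theorems~\ref{T-basis}, \ref{T-aleph2} and~\ref{T-alephomega}.
\item The cardinals in (2) are optimal for $k=2$ and for $k\ge5$, see Theorem~\ref{T-negative}.
\end{enumerate}

\section{Perfect homogeneous sets}

\subsection{A Ramsey theorem for all arities}

Both results of this section will follow from Propositions~\ref{P-scheme} and~\ref{P-language}.

\begin{theorem}\label{T-basis}
If an $\omega$-automatic $k$-graph has a perfect clique, then it has a clique in $\cP$.
\end{theorem}

\begin{theorem}\label{T-degree}
For all $k,\ell\ge2$ we have $(\cont,\omega\mathsf A)\to(\cont,\cP)^k_{\ell,(k-1)!}$. A pushdown automaton describing the language $H$ can be computed from the presentation. For $\ell\ge(k-1)!$, there is an injectively presented partition in which every uncountable set has $(k-1)!$ colours.
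\end{theorem}

\subsubsection{The proof}

Fix a homomorphism $\eta$ from the words over $\Sigma^k$ into a finite $\omega$-semigroup $(S_+,S_\omega)$.

\begin{definition}
A \emph{scheme} consists of words $u,z\in\Sigma^+$ and elements $e_q,f_q\in S_+$, for all $k$-patterns $q$, with the following properties.
\begin{enumerate}
\item[(S1)] For the empty pattern, $f_\varepsilon=\eta(u,\dots,u)$. With $\zeta=\eta(z,\dots,z)$, we have $e_qe_q=e_q\zeta=e_q$ and $f_qe_q=f_q$ for all $q$.
\item[(S2)] Let $n\ge2$ and let $p$ be a complete $n$-pattern with last entry $s$. Then there is a \emph{split block} for $p$: a tuple $\bar g$ of $n$ words of the same length, divisible by $|z|$, such that $g_s<g_{s+1}$ and, for all nondecreasing $\ii\in\ul n^k$,
\[
 \eta(\bar g_\ii)=\begin{cases}f_{p|\ii}&\text{if both $s$ and $s+1$ occur in $\ii$,}\\ e_{p|\ii}&\text{otherwise.}\end{cases}
\]
\end{enumerate}
For a complete $k$-pattern $q$ with prefixes $\varepsilon=q_0,q_1,\dots,q_{k-1}=q$, put
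\[
 \val(q)=f_{q_0}f_{q_1}\cdots f_{q_{k-1}}e_q^\omega .
\]
\end{definition}

\begin{proposition}\label{P-scheme}
For every perfect set $P$ there is a scheme such that each $\val(q)$ equals $\eta(\bar x)$ for some $x_1<\dots<x_k$ in $P$.
\end{proposition}

\begin{proof}
We may assume that $P$ is skew. Let $M=|S_+|+1$. Consider a tuple $x_1<\dots<x_k<y<y'<y''$ and put $t=\Delta(y,y')$, $t'=\Delta(y',y'')$. If $t<t'$, colour the tuple by
\begin{equation}\label{E-data}
 x_1[t,t+M)\quad\text{and}\quad
 \bigl(\eta(\bar x[0,t+r)),\ \eta(\bar x[t+r,t'+r))\bigr)_{1\le r\le M}.
\end{equation}
The remaining tuples get one extra colour. This colouring is continuous, so it depends only on the pattern on some perfect set $P_1\subseteq P$.

Let $t_*$ be the first position where words from $P_1$ differ, and let $P_2$ consist of the words from $P_1$ with the smaller letter there. Put $y''=\max P_1$ and
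\[
 T_0=\{\Delta(y,y'')\mid y\in P_1,\ y\neq y''\}\setminus\{t_*\}.
\]
Then $P_2$ is perfect and $T_0$ is infinite. By skewness, no two words from $P_2$ first differ at a position in $T_0$.

Let $t<t'$ lie in $T_0$, and let $\bar x$ be a nondecreasing $k$-tuple from $P_2$ with all splits below $t'$. We claim that \eqref{E-data} depends only on the pattern of $\bar x$ and the number of its splits below $t$. Append the missing indices to the pattern, in increasing order, without changing $\bar x[0,t'+M)$. Then add words $y<y'<y''$ from $P_1$ with splits $t$ and $t'$. The stated information determines the pattern of the resulting $(k+3)$-tuple, which proves the claim.

Applied to constant tuples, the claim shows that $x[t,t+M)$ is the same word $w$ for all $x\in P_2$ and $t\in T_0$. In particular, no split of a tuple from $P_2$ lies in such an interval $[t,t+M)$. Choose $1\le r<r'\le M$ such that the constant $k$-tuples with entries $w[0,r)$ and $w[0,r')$ have the same image under $\eta$. Put $z=w[r,r')$. Let $T\subseteq T_0+r$ be an infinite set whose elements are congruent modulo $|z|$ and more than $M$ apart.

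Now let $t<t'$ lie in $T$ and let $\bar x$ be a tuple from $P_2$ with pattern $q$. Define
\begin{itemize}
\item $e_q=\eta(\bar x[t,t'))$ if all splits of $\bar x$ are below $t$;
\item $f_q=\eta(\bar x[t,t'))$ if the last split is in $[t,t')$ and the others are below $t$;
\item $f_\varepsilon=\eta(\bar x[0,t))$ if $\bar x$ is constant.
\end{itemize}
By the claim, these elements do not depend on $\bar x$, $t$ and $t'$. Let $u=x[0,t)$ for some $x\in P_2$ and $t\in T$.

Joining adjacent intervals gives $e_qe_q=e_q$ and $f_qe_q=f_q$. Every entry of $\bar x[t,t')$ ends with $w[0,r)$, so $e_q\zeta=e_q$. For (S2), realise $p$ by $x_1<\dots<x_n$ in $P_2$ such that, for some $t<t'$ in $T$, the last split is in $[t,t')$ and the others are below $t$. Put $g_i=x_i[t,t')$. This is a split block, since the last split is a split of $\bar x_\ii$ exactly if $s$ and $s+1$ occur in $\ii$.

Finally, realise a complete pattern $q$ by $\bar x$ in $P_2$ such that its $j$-th split lies in $[t_{j-1},t_j)$, where $t_0<t_1<\cdots$ belong to $T$. Below $t_j$, for $j<k$, the tuple $\bar x$ agrees with a tuple from $P_2$ of pattern $q_j$. Cutting $\bar x$ at all $t_j$ therefore yields $\eta(\bar x)=\val(q)$.
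\end{proof}

A scheme is a finite object, so its split blocks can be found by exhaustive search. We know nothing else about them. The next two lemmas allow a pushdown automaton to check them nevertheless. The first is the standard construction of invalid computations.

\begin{lemma}\label{L-control}
For every finite alphabet $\Omega$ there are a finite alphabet $\Gamma$ and a map $\out:\Gamma\to\Omega\cup\{\varepsilon\}$ with the following property. From a program for a word $o\in\Omega^\omega$ one can compute a word $C\in\Gamma^\omega$ with $\out(C)=o$ and a context-free language $K\subseteq\Gamma^+$ such that, for all prefixes $v$ of $C$ and all $\gamma\in\Gamma$,
\[
 v\gamma\in K\iff v\gamma\text{ is not a prefix of }C.
\]
\end{lemma}

\begin{proof}
Fix a deterministic universal machine with one tape that emits letters of $\Omega$ by entering designated states. Write a configuration as the tape contents, with the state attached to the scanned cell. The map $\out$ returns the letter emitted by that state, and $\varepsilon$ on all other symbols. Let $C=c_0\#c_1\#\cdots$ be the computation that emits $o$, padded such that $|c_{t+1}|=|c_t|+1$.

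The letter at offset $i$ of $c_{t+1}\#$ is determined by the letters, or their absence, at the offsets $i-1,i,i+1$ of $c_t\#$. The automaton for $K$ checks $c_0\#$ in its finite control. To check a later last letter, it guesses the preceding configuration and the offset $i$ and remembers the three letters. It verifies the offset with its stack and accepts if the last letter is not the predicted one.
\end{proof}

\begin{lemma}\label{L-coding}
Let $A$ be a finite alphabet with a letter $0$. Let $a_{n,i}$ $(i\in\ul n)$ and $b_{n,j}$ $(j\in\ul{n+1})$ be computable families of words from $A^*\setminus0^*$, where $|a_{n,i}|$ and $|b_{n,j}|$ depend on $n$ only. Assume for every $n$ that $b_{n,s_n}\ne b_{n,s_n+1}$, and that $a_{n,1},\dots,a_{n,n}$ are pairwise distinct after their leading zeros have been moved to the end.

Then there are numbers $r_n\ge1$ and $m_{n,0},\dots,m_{n,r_n}$ such that the set $H$ generated by the words
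\[
 X_{n,j}=a_{n,i}\,0^{m_{n,1}}\cdots a_{n,i}\,0^{m_{n,r_n}}\;b_{n,j}\,0^{m_{n,0}}\qquad(i=\pi_n(j))
\]
belongs to $\cP$. A pushdown automaton describing $H$ can be computed from programs for the two families.
\end{lemma}

\begin{proof}
Let $\Omega$ consist of $A$ and three new letters $\mathsf I,\mathsf J,\$$. Take $\Gamma=\{0,\dots,N-1\}$ from Lemma~\ref{L-control}. Compute multiples $d_1\le d_2\le\cdots$ of $N$ such that $d_n$ is at least the length of the words $a_{n,i}$, $b_{n,j}$ and $a_{n+1,j}$. Let $\hat a_{n,i}$ and $\hat b_{n,j}$ be $a_{n,i}$ and $b_{n,j}$ padded with trailing zeros to length $10d_n$. Let $\tilde a_{n,i}$ be $a_{n,i}$ without its leading zeros, padded to length $d_n$. For fixed $n$, the words $\tilde a_{n,i}$ are pairwise distinct.

\smallskip\noindent\emph{The set $H$.}
Put
\[
 I_n=\{\tilde a_{n,i}\,0^{9d_n+\gamma}\,\tilde a_{n,i}\mid i\in\ul n,\ \gamma\in\Gamma\}.
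\]
For $j\in\ul{n+1}$ and $i=\pi_n(j)$, let $w_{n,j}$ be the factor of $\hat a_{n,i}\hat b_{n,j}\hat a_{n+1,j}$ that starts at the first nonzero letter and ends with the copy of $\tilde a_{n+1,j}$ that starts at the first nonzero letter of $\hat a_{n+1,j}$. Put $J_n=\{w_{n,j}\mid j\in\ul{n+1}\}$. Both $I_n$ and $J_n$ are prefix-free. For a finite set $W$ of words, let $\partial W$ consist of the words $v\sigma$, with $\sigma\in A$, such that $v$ is a proper prefix of a word in $W$ and $v\sigma$ is not a prefix of any word in $W$.

Let the word $o_n$ list the reversals of the words in $\partial I_{n+1}$, each preceded by $\mathsf I$, and the reversals of those in $\partial J_{n+1}$, each preceded by $\mathsf J$. Apply Lemma~\ref{L-control} to $o=o_1\$o_2\$\cdots$ to obtain $C$ and $K$. Cut $C=C_1C_2\cdots$ after each letter with output $\$$. For $C_n=\gamma_1\cdots\gamma_r$ and $i=\pi_n(j)$, define
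\[
 X_{n,j}=\hat a_{n,i}\,0^{\gamma_1}\,\hat a_{n,i}\,0^{\gamma_2}\cdots\hat a_{n,i}\,0^{\gamma_r}\,\hat a_{n,i}\,\hat b_{n,j}.
\]
These words have the required form and generate a perfect set $H$.

In a word from $H$, call the factor $X_{n,j}$ the \emph{$n$-th epoch}. The first nonzero position of each displayed copy of $\hat a_{n,i}$ or $\hat b_{n,j}$ is an \emph{anchor}. The first $r$ anchors of the epoch are \emph{$I$-anchors}, and the next one is its \emph{$J$-anchor}. A word from $I_n$ starts at each $I$-anchor, and $w_{n,j}$ starts at the $J$-anchor. The distance from the $t$-th $I$-anchor to the next anchor is $10d_n+\gamma_t$. The distance from any anchor of epoch $n$ to the next anchor lies between $9d_n$ and $11d_n$.

\smallskip\noindent\emph{Finding the anchors.}
A deterministic one-counter automaton, the \emph{scanner}, finds the anchors as follows. It moves to the first anchor, whose position is fixed, and sets its counter to $2d_1$. Whenever it stands at an anchor with counter value $c$, it empties the counter while skipping $\lfloor c/2\rfloor$ letters. It then counts zeros up to the next nonzero letter.

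We show by induction that it finds each anchor, and that $2d_n\le c\le11d_n$ on arrival, where $n$ is the epoch of the preceding anchor ($n=1$ at the start). Let the present anchor lie in epoch $n'\in\{n,n+1\}$. From here to the next anchor, only the first $d_n$ letters can be nonzero. The scanner skips at least $d_n$ and at most $5.5d_n$ letters. So the next nonzero letter is the next anchor, and the new counter value lies between $3.5d_{n'}$ and $11d_{n'}$.

The scanner also decodes $C$: in its finite control, it measures the distance from each $I$-anchor to the next anchor modulo $N$. When it decodes a letter with output $\$$, it stands at the $J$-anchor, and the next epoch starts two anchors later. So it always knows the kind of the present anchor.

\smallskip\noindent\emph{The automaton.}
A pushdown automaton can run the scanner on top of its stack and use the part below for another task that reads the decoded letters. Each decoded letter waits in the finite control until the counter is next empty. When the scanner is no longer needed, the counter is discarded. We let the automaton choose among three tests, and accept a finite word if the test succeeds.
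\begin{enumerate}[(a)]
\item The input deviates from the common prefix of the words in $H$ that ends with the copy of $\tilde a_{1,1}$ at the first anchor.
\item The letters decoded so far form a word from $K$.
\item A word from $\partial I_n$ starts at an $I$-anchor of epoch $n$, or a word from $\partial J_n$ starts at its $J$-anchor.
\end{enumerate}
For (c), the case $n=1$ needs only the finite control besides the scanner. For $n>1$, the automaton picks one entry of $o_{n-1}$ while decoding $C_{n-1}$, pushes it, and remembers its tag $\mathsf I$ or $\mathsf J$. In the next epoch it picks an anchor of this kind and compares the input with the stack. Let $U$ be the accepted language.

No test succeeds on a word from $H$; for (c) this holds because $I_n$ and $J_n$ are prefix-free. Conversely, let $y\notin UA^\omega$. Suppose $y$ agrees with some $x\in H$ up to the end of the copy of $\tilde a_{n,i}$ at an $I$- or $J$-anchor of $x$. By (a), this holds at the first anchor. By (c), a word from $I_n$ or $J_n$, respectively, starts in $y$ at this anchor, and it begins with $\tilde a_{n,i}$.

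At an $I$-anchor, this word is $\tilde a_{n,i}0^{9d_n+\gamma}\tilde a_{n,i}$ for some $\gamma$. The estimates above hold for every $\gamma\in\Gamma$, so the scanner decodes $\gamma$. By (b), $\gamma$ is the next letter of $C$, and $y$ still agrees with $x$. At a $J$-anchor, the word is $w_{n,j}$ with $\pi_n(j)=i$, and we continue the branch of $x$ with $j$ instead. In both cases the assumption holds again at the next $I$- or $J$-anchor. Since $H$ is closed, $y\in H$. Thus $A^\omega\setminus H=UA^\omega$.
\end{proof}

\begin{proposition}\label{P-language}
From $\eta$ and a scheme, one can compute a description of a language $H\in\cP$ such that $\eta(\bar x)=\val(q)$ for all $x_1<\dots<x_k$ in $H$ with pattern $q$.
\end{proposition}

\begin{proof}
We work over the alphabet $A=\Sigma^{|z|}$ with $0=z$. For a complete $n$-pattern $p$ and $s\in\ul n$, obtain $p^s$ by increasing all entries $\ge s$ by one and appending $s$. This is the pattern that results when the $s$-th word of a tuple is split last. Put $p_1=\varepsilon$ and $p_{n+1}=p_n^{s_n}$.

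Fix $n$. Call an $n$-tuple $\bar g$ of words from $A^+$ of the same length \emph{idle} if $\eta(\bar g_\ii)=e_{p_n|\ii}$ for all nondecreasing $\ii$. By (S1), idle tuples are closed under entrywise concatenation. Deleting entry $s$ or entry $s+1$ from a split block for $p_n^s$ gives two idle tuples that differ exactly in their $s$-th entry. Concatenating over all $s\in\ul n$, we get words $g_i^0\ne g_i^1$ such that $(g_1^{c_1},\dots,g_n^{c_n})$ is idle for all $\bar c\in\{0,1\}^n$. We may assume $g_i^1\notin0^*$.

The $2^n$ words in $g_i^1\{g_i^0,g_i^1\}^n$ have the same number of leading zeros, so they stay distinct when these are moved to the end. Hence we can choose one such word $a_{n,i}$ for each $i$ in turn, distinct from the earlier choices in the sense of Lemma~\ref{L-coding}. The tuple $(a_{n,i})_i$ is idle. Put $b_{n,j}=a_{n,\pi_n(j)}g_j$, where $\bar g$ is a split block for $p_{n+1}$. All these words are computable. Let $H'$ be the set from Lemma~\ref{L-coding}, read over $\Sigma$, and put $H=uH'$. Then $H\in\cP$.

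Let $x_1<\dots<x_k$ in $H$ have pattern $q$. Let $\ii(n)$ be the tuple of the $n$-th entries of their branches. It is nondecreasing since $b_{n,s_n}<b_{n,s_n+1}$ for all $n$. The tuple $\bar x$ has one split in epoch $n$ if both $s_n$ and $s_n+1$ occur in $\ii(n+1)$, and none otherwise. So $p_n|\ii(n)=q_j$, where $j$ is the number of splits before epoch $n$. Consequently $\eta(\bar x)$ is an infinite product of the following form. The elements $f_{q_0},\dots,f_{q_{k-1}}$ occur in this order. After $f_{q_j}$, and before $f_{q_{j+1}}$ if $j<k-1$, all factors are $e_{q_j}$ or $\zeta$. Infinitely many factors are $e_q$. By (S1), this product equals $\val(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-basis}]
Let $\eta$ recognise the $k$-graph and apply both propositions to a perfect clique $P$. Every strictly increasing $k$-tuple from $H$ has the same image as one from $P$, so $H$ is a clique.
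\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-degree}, apart from effectiveness]
By Silver's theorem \cite{Sil80}, a Borel equivalence relation with uncountably many classes has a perfect set of pairwise inequivalent points. So $h$ is injective on a perfect set $P\subseteq L$. Apply both propositions to $P$ and a homomorphism that recognises all $R_{E_i}$. Every strictly increasing $k$-tuple from $H$ lies in some $R_{E_i}$, and $i$ depends only on its pattern. Hence $H\subseteq L$, $h$ is injective on $H$, and at most $(k-1)!$ colours occur.

The lower bound is the classical one. Colour the $k$-subsets of $\{0,1\}^\omega$ by their pattern, which a finite automaton can record. An uncountable set has a nonempty subset without isolated points, so it realises all complete patterns.
\end{proof}

\subsubsection{Effectiveness}

Let $\eta$ recognise all $R_{E_i}$. It remains to compute a scheme in which each $\val(q)$ is the image of a tuple of names of $k$ distinct vertices.

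For $u_0,v,w\in\Sigma^+$ with $|v|=|w|$ and $B\subseteq\bN$, let $\chi(B)=u_0c_0c_1\cdots$, where $c_t=w$ if $t\in B$ and $c_t=v$ otherwise. We use the following fact from \cite[Section~3]{BKR08}, in the form given in \cite[Section~3.1.1]{Kus10}. If $V$ is uncountable, then there are $u_0,v,w$ such that $\chi(B)$ and $\chi(B')$ are names of distinct vertices whenever $B\setminus B'$ and $B'\setminus B$ are infinite. This property is an inclusion between $\omega$-automatic relations, so a suitable triple can be found by search. By symmetry, let $w<v$.

Choose $m\ge1$ such that all $m$-th powers in $S_+$ are idempotent. Put $z=v^m$, $v_1=z^3$ and $w_1=zw^mz$. The \emph{$n$-round} is the increasing tuple $\bar g$ with $g_i=v_1^{i-1}w_1v_1^{n-i}$ for $i\in\ul n$. The element $\zeta=\eta(v_1,\dots,v_1)$ is absorbed on both sides by the image of every tuple from $\{v_1,w_1\}^k$. Hence, for nondecreasing $\ii$, the element $\eta(\bar g_\ii)$ depends only on the set of those $j$ with $i_j\neq i_{j+1}$. Call it $\rho_q$ if this is the set of entries of the pattern $q$.

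Put $e_q=\rho_q^m$, $u=u_0w_1^m$, $f_\varepsilon=\eta(u,\dots,u)$, and $f_q=e_q$ for $q\ne\varepsilon$. Then (S1) holds, and $m$ consecutive $n$-rounds form a split block for every complete $n$-pattern. Each $\val(q)$ is the image of a tuple $(\chi(B_1),\dots,\chi(B_k))$ that ends with infinitely many $k$-rounds. The sets $B_i$ are then infinite with finite pairwise intersections, so these words name distinct vertices. This completes the proof of Theorem~\ref{T-degree}.

\section{From large cliques to perfect cliques}

\subsection{Graphs}

\begin{theorem}\label{T-aleph2}
If an $\omega$-automatic $2$-graph has a clique of size $\aleph_2$, then it has a clique in $\cP$.
\end{theorem}

We will colour pairs by states of an automaton. Sierpi\'nski's example shows that we cannot expect an uncountable homogeneous set, but the following weaker property is enough. For sets of ordinals, $A<B$ means that all elements of $A$ are below all elements of $B$.

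\begin{lemma}\label{L-omega2}
Let $d:[\omega_2]^2\to Q$ with $Q$ finite. There is $q\in Q$ such that, for every $N\in\bN$, there are subsets $A<Y<B$ of $\omega_2$ with $|A|=|B|=N$ and the following properties.
\begin{enumerate}[(a)]
\item Every pair from $A\cup Y\cup B$ that is not contained in $Y$ has colour $q$.
\item Whenever $Y$ is divided into countably many pieces, some piece contains a pair of colour $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $Q$ is finite and $A$ and $B$ can be shrunk, it suffices to find some $q$ for each fixed $N\ge1$.

We first prepare the set $A$. Choose $W\subseteq\omega_2$ of size $\aleph_2$ such that the set $Q_0$ of colours on $[W]^2$ is minimal. Let $q\in Q_0$ and let $W'\subseteq W$ have size $\aleph_2$. Then some element of $W'$ is joined in colour $q$ to $\aleph_2$ larger elements of $W'$. Otherwise a recursion of length $\omega_2$ would produce a subset of $W'$ of size $\aleph_2$ that omits $q$. Apply this $N$ times for each $q\in Q_0$, always passing to the set of those larger elements. We obtain $N$-sets $A_q$ and a set $W_1\subseteq W$ of size $\aleph_2$ above them, such that all pairs inside $A_q$ and all pairs between $A_q$ and $W_1$ have colour $q$.

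It now suffices to find $q$ and $Y<B$ inside $W_1$ that satisfy (a) and (b) with $A=\emptyset$. For then $q\in Q_0$, and we can take $A=A_q$.

We use ordinal powers of $\omega_1$. If a set of order type $\omega_1^r$ is divided into countably many pieces, then one piece has type $\omega_1^r$. This well-known fact follows by induction: the set consists of $\omega_1$ intervals of type $\omega_1^{r-1}$, and some piece has full type in uncountably many of them.

We show by induction on $r$ that $q$, $Y$ and $B$ can be found in every set $Z$ of type $\omega_1^{r+1}$ whose pairs have at most $r$ colours. For $r=0$ there is no such set. For $r\ge1$, take subsets $Z_0<Z_1<\cdots$ of $Z$ of type $\omega_1^r$. By the fact above, $Z_i$ carries an ultrafilter $\mathcal V_i$ all of whose members have type $\omega_1^r$. Colour $i<j$ by
\[
 \lim_{y\to\mathcal V_j}\ \lim_{x\to\mathcal V_i}d(\{x,y\}).
\]
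By Ramsey's theorem we may assume that this colour is a constant $q$. Choose $y_N\in Z_N,\dots,y_1\in Z_1$, in this order, such that $y_j$ is joined in colour $q$ to $y_{j+1},\dots,y_N$ and to $\mathcal V_i$-almost all of $Z_i$ for each $i<j$. At each step, $\mathcal V_j$-almost every element qualifies. Put $B=\{y_1,\dots,y_N\}$, and let $Y$ consist of the elements of $Z_0$ that are joined in colour $q$ to all of $B$. Then (a) holds, and $Y\in\mathcal V_0$ has type $\omega_1^r$. If (b) fails, then some subset of $Y$ of type $\omega_1^r$ omits the colour $q$. The induction hypothesis applies to that subset.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-aleph2}]
Fix a B\"uchi automaton for the graph and a clique $X$, well-ordered by $\lhd$ in type $\omega_2$. For $x\lhd y$ fix an accepting run $r_{xy}$ on $(x,y)$. Let $D(x,t)$ be the set of states reachable from the initial state on $(x,x)[0,t)$. Take limits in $t$ along a nonprincipal ultrafilter on $\bN$, and put $d(\{x,y\})=\lim_t r_{xy}(t)$. After shrinking $X$, the set $D=\lim_tD(x,t)$ is the same for all $x\in X$.

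Call $t$ \emph{typical} for a finite set $Z\subseteq X$ if $D(x,t)=D$ for all $x\in Z$, and $r_{xy}(t)=d(\{x,y\})$ for all $x\lhd y$ in $Z$. Every finite set has infinitely many typical times. Let $q$ be the state that Lemma~\ref{L-omega2} provides for $d$.

Fix $n$ and put $s=s_n$. Take $A,Y,B$ from the lemma, shrunk to $|A|=s-1$ and $|B|=n-s$. For each $y\in Y$ choose a time $t_y$ that is typical for $A\cup\{y\}\cup B$. Divide $Y$ into countably many pieces according to the finite word $y[0,t_y)$. By (b), there are $y\lhd y'$ in $Y$ with $d(\{y,y'\})=q$, $t_y=t_{y'}=t$ and $y[0,t)=y'[0,t)$.

Enumerate $A\cup\{y,y'\}\cup B$ as $x_1\lhd\dots\lhd x_{n+1}$, so that $x_s=y$. Choose a typical time $t'>\Delta(y,y')$ for this set such that all runs $r_{x_ix_j}$ visit a final state between $t$ and $t'$. The words $g_{n,j}=x_j[t,t')$ satisfy the following.
\begin{enumerate}[(1)]
\item The set of states reachable from $D$ on $(g_{n,j},g_{n,j})$ is $D$.
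\item $g_{n,s}\ne g_{n,s+1}$, and $(g_{n,s},g_{n,s+1})$ leads from a state in $D$, namely $r_{yy'}(t)$, to $q$.
\item For all other $i<j$, the pair $(g_{n,i},g_{n,j})$ leads from $q$ to $q$ through a final state.
\end{enumerate}

Let $P$ be generated by the words $g_{n,j}$, and let $u$ be a word such that $D$ is the set of states reachable on $(u,u)$. Consider two distinct branches, the smaller one first, and their words in $uP$. By (1), all states of $D$ are reachable where the branches separate. By (2), the automaton can then move to $q$. By (3), it can continue to an accepting run. So $uP$ is a perfect clique, and Theorem~\ref{T-basis} applies.
\end{proof}

\subsection{Hypergraphs}

\begin{theorem}\label{T-alephomega}
If an $\omega$-automatic $k$-graph has a clique of size $\aleph_n$ for every $n\in\bN$, then it has a clique in $\cP$.
\end{theorem}

Let $c$ colour the finite sequences over a set with countably many colours. Every $1$-tuple is \emph{$c$-good}. An $(n+1)$-tuple is \emph{$c$-good} if deleting its entry $s_n+1$ gives a $c$-good tuple, and deleting its entry $s_n$ instead gives a tuple of the same colour. The next lemma and the idea of its proof are Shelah's \cite{She77}. We prove the form that we need.

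\begin{lemma}\label{L-Shelah}
For every such colouring $c$ over a set of size $\aleph_{n-1}$, there is an injective $c$-good $n$-tuple.
\end{lemma}

\begin{proof}
Identify the set with the Cartesian power $(\omega_{n-1})^n$. Call $(\sigma_1,\dots,\sigma_n)$ \emph{proper} if $\sigma_i(i)>\sigma_j(i)$ for all $j\ne i$. We find a proper good tuple by induction on $n$, the case $n=1$ being trivial.

Let $\lambda=\omega_{n-1}$, $\kappa=\omega_n$ and $s=s_n$, and let $c$ colour the sequences over $\kappa^{n+1}$. For $\sigma\in\lambda^n$, obtain $\sigma[\alpha,\beta]\in\kappa^{n+1}$ by replacing the $s$-th coordinate with the two coordinates $\alpha,\beta$. We choose strictly increasing sequences $(\alpha_\gamma)_{\gamma<\lambda}$ and $(\beta_\gamma)_{\gamma<\lambda}$ in $\kappa$, and put $\varphi(\sigma)=\sigma[\alpha_{\sigma(s)},\beta_{\sigma(s)}]$. At step $\gamma$, consider all maps
\[
 d(\alpha,\beta)=c\bigl(\varphi(\sigma_1),\dots,\varphi(\sigma_{s-1}),\sigma_s[\alpha,\beta],\varphi(\sigma_{s+1}),\dots,\varphi(\sigma_n)\bigr)
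\]
with $\sigma_1,\dots,\sigma_n\in\lambda^n$ and $\sigma_j(s)<\gamma$ for $j\ne s$. There are at most $\lambda$ of them. For a colour $v$, let $Z(d,v,\alpha)=\{\beta\mid d(\alpha,\beta)=v\}$. Choose $\alpha_\gamma$ above its predecessors and, for all $d$ and $v$, above the least $\alpha$ with $Z(d,v,\alpha)$ unbounded in $\kappa$, if there is one. Then choose $\beta_\gamma$ above its predecessors and above all bounded sets $Z(d,v,\alpha_\gamma)$. Now each $d$ takes its value $d(\alpha_\gamma,\beta_\gamma)$ also at some $(\alpha,\beta)$ with $\alpha<\alpha_\gamma$ and $\beta>\beta_\gamma$.

By induction there is a proper $(c\circ\varphi)$-good tuple $(\sigma_1,\dots,\sigma_n)$. It defines one of the maps $d$ of step $\gamma=\sigma_s(s)$. Take $(\alpha,\beta)$ as above and insert $\sigma_s[\alpha,\beta]$ into $(\varphi(\sigma_1),\dots,\varphi(\sigma_n))$ after entry $s$. The result is proper and $c$-good.
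\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-alephomega}]
Fix a B\"uchi automaton for the $k$-graph, with state set $Q$ and initial state $\iota$. An \emph{$n$-configuration} is a map $C:\ul n^k\to2^Q$ that is nonempty on injective tuples. Let $C_1$ be the $1$-configuration with value $\{\iota\}$. For an $n$-configuration $C$ and an $(n+1)$-configuration $C'$, write $C\to C'$ if there are words $g_1,\dots,g_{n+1}$ of the same length, with $g_{s_n}\ne g_{s_n+1}$, such that the following holds for all $\jj\in\ul{n+1}^k$. Every state in $C'(\jj)$ is reached from a state in $C(\pi_n\jj)$ by a path labelled $\bar g_\jj$, and this path visits a final state if $\pi_n\jj$ is injective.

We claim that there are chains $C_1\to\dots\to C_N$ for all $N$. Let $X$ be a clique of size $\aleph_{N-1}$. Fix an accepting run $r_{\bar x}$ for each injective $k$-tuple $\bar x$ from $X$. For nonempty finite $Z\subseteq X$, define $t(Z)$ by recursion. For singletons it is $0$. Otherwise it is so large that the words in $Z$ have distinct prefixes of length $t(Z)$ and that, for every nonempty $Z'\subsetneq Z$, we have $t(Z')<t(Z)$ and all runs $r_{\bar x}$ with $\bar x$ from $Z$ visit a final state between $t(Z')$ and $t(Z)$.

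An injective $n$-tuple $\bar a$ from $X$ has the time $t=t(\{a_1,\dots,a_n\})$ and the following configuration $C$. If $\ii$ is injective, $C(\ii)=\{r_{\bar a_\ii}(t)\}$. Otherwise $C(\ii)$ is the set of all states reachable from $\iota$ on $\bar a_\ii[0,t)$. Colour $\bar a$ by $(t,\bar a[0,t),C)$.

Lemma~\ref{L-Shelah} gives an injective good $N$-tuple $\bar a^N$. Obtain $\bar a^n$ from $\bar a^{n+1}$ by deleting entry $s_n+1$, and let $t_n$ and $C_n$ be its time and configuration. By goodness, $a^{n+1}_j$ and $a^n_{\pi_n(j)}$ agree below $t_n$. We check that the words $g_j=a_j^{n+1}[t_n,t_{n+1})$ witness $C_n\to C_{n+1}$. The choice of $t_{n+1}$ gives $g_{s_n}\ne g_{s_n+1}$. If $\pi_n\jj$ is injective, then $\jj$ avoids $s_n$ or $s_n+1$. By goodness, the chosen run on $\bar a^{n+1}_\jj$ is therefore in $C_n(\pi_n\jj)$ at time $t_n$, and it visits a final state before $t_{n+1}$. If $\pi_n\jj$ is not injective, then every run from $\iota$ on $\bar a^{n+1}_\jj[0,t_{n+1})$ is in $C_n(\pi_n\jj)$ at time $t_n$. This proves the claim.

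For each $n$ there are only finitely many $n$-configurations. By K\H onig's lemma there is an infinite chain $C_1\to C_2\to\cdots$. Its witnessing words generate a perfect set. For $k$ distinct branches, the tuple $\ii(n)$ of their $n$-th entries is injective for large $n$, so $C_n(\ii(n))\ne\emptyset$. A second application of K\H onig's lemma yields a run through these sets that visits final states infinitely often. So the perfect set is a clique, and Theorem~\ref{T-basis} applies.
\end{proof}

\section{Large cliques without perfect cliques}

We now show that the cardinals in the previous section are needed. Consistency is meant relative to ZFC.

\begin{theorem}\label{T-negative}
There are $\omega$-automatic $k$-graphs $G_{k,m}$ $(m\ge k\ge2)$ without perfect cliques such that the following hold.
\begin{enumerate}[(a)]
\item $G_{2,2}$ has a clique of size $\aleph_1$.
\item For every $k$, it is consistent that $G_{k,k}$ has a clique of size $\aleph_{k-1}$.
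\item For all $k\ge5$ and $n\in\bN$, it is consistent that some $G_{k,m}$ has a clique of size $\aleph_n$.
\end{enumerate}
\end{theorem}

\subsection*{Construction}
The aim is that, among any $m$ words of a clique, one is determined by $k-1$ others up to countably many possibilities. A \emph{label} is an injective tuple $(i_0,\dots,i_{k-1})$ over $\ul m$. A vertex of $G_{k,m}$ is an $\omega$-word that encodes the following on separate tracks.
\begin{itemize}
\item A \emph{frame}. It consists of partitions of $\bN$ into finite intervals, called $j$-intervals for $0\le j\le m$, each partition refining the previous one, and of a label for every $m$-interval. The $0$-intervals are called \emph{stages}.
\item For $1\le j\le m$, one \emph{selected} $j$-interval inside every $(j-1)$-interval.
\item A set of \emph{flagged} $(k-1)$-intervals.
\end{itemize}
Vertices $y_1,\dots,y_j$ with the same frame \emph{determine} one $j$-interval in each stage: $y_1$ selects a $1$-interval, $y_2$ selects a $2$-interval inside it, and so on. Write $x\prec(y_1,\dots,y_{k-1})$ if, in all but finitely many stages, $x$ flags the interval determined by $y_1,\dots,y_{k-1}$. A tuple $(x_0,\dots,x_{k-1})$ is \emph{called} in a stage if this stage contains an $m$-interval, with label $(i_0,\dots,i_{k-1})$ say, such that each $x_r$ selects the $i_r$-interval containing it.

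A set of $k$ vertices forms an edge of $G_{k,m}$ if
\begin{enumerate}[(1)]
\item they have the same frame;
\item no two of them flag a common interval in the first stage where these two differ;
\item every enumeration $(x_0,\dots,x_{k-1})$ of the set that is called in infinitely many stages satisfies $x_0\prec(x_1,\dots,x_{k-1})$.
\end{enumerate}
All of this is expressible in monadic second-order logic over $(\bN,<)$, so $G_{k,m}$ is $\omega$-automatic.

\begin{lemma}
$G_{k,m}$ has no perfect clique.
\end{lemma}

\begin{proof}
Suppose $P$ is one, and fix $\bar y\in P^{k-1}$. If $x,x'\in P$ agree before stage $t$ and both flag the interval determined by $\bar y$ in all stages from $t$ on, then $x=x'$ by (2). So only countably many $x\in P$ satisfy $x\prec\bar y$.

Distinct words $y_1,\dots,y_m\in P$ determine an $m$-interval in each stage, and some label $\ii$ occurs on infinitely many of these. By (3), $y_{i_0}\prec(y_{i_1},\dots,y_{i_{k-1}})$. Now give $P$ an atomless Borel probability measure. For each label, the tuples in $P^m$ with this property form a Borel set, which is null by Fubini's theorem. But these finitely many sets cover the injective tuples, which have measure one.
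\end{proof}

To construct cliques, we use the following data. Let $V_0,V_1,\dots$ be finite nonempty sets and $N_t=\prod_{s<t}V_s$. For $x\in\prod_tV_t$, write $x|t\in N_t$ for its restriction. Suppose that for each $t$ we have a partial map $g_t:N_{t+1}^{k-1}\times N_t\to V_t$ and a label for each element of $N_{t+1}^m$. Say that $(x_0,\dots,x_{k-1})$ is \emph{called at $t$} if some $\bar\nu\in N_{t+1}^m$, with label $\ii$, satisfies $\nu_{i_r}=x_r|(t+1)$ for all $r$.

\begin{lemma}\label{L-encode}
Let $X\subseteq\prod_tV_t$. Suppose every injective $k$-tuple from $X$ that is called at infinitely many $t$ satisfies
\begin{equation}\label{E-predict}
 g_t\bigl(x_1|(t+1),\dots,x_{k-1}|(t+1);\,x_0|t\bigr)=x_0(t)
\end{equation}
for almost all $t$. Then $G_{k,m}$ has a clique of size $|X|$.
\end{lemma}

\begin{proof}
Take the frame whose $j$-intervals in stage $t$ are indexed by $N_{t+1}^j$, nested by extension of tuples, with the given labels. The code of $x\in X$ selects, inside the interval $(\nu_1,\dots,\nu_{j-1})$ of stage $t$, the interval $(\nu_1,\dots,\nu_{j-1},x|(t+1))$. It flags $\bar\nu\in N_{t+1}^{k-1}$ iff $g_t(\bar\nu;x|t)=x(t)$. The codes of $x\ne x'$ first differ in the stage $t$ with $x|t=x'|t$ and $x(t)\ne x'(t)$, and there they have no common flag. This gives (2), and (3) is the assumption.
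\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-negative}]
(a) We define $V_t$ by recursion on $t$. Let $D_{t,0}=\{\emptyset\}$ and let $D_{t,r+1}$ be the set of partial maps from $N_t$ to $D_{t,r}$. These finite sets increase with $r$. Put $V_t=D_{t,t+1}$. The \emph{depth} of $v\in V_t$ is the least $r$ with $v\in D_{t,r}$. Put $g_t(\nu;\mu)=\nu(t)(\mu)$. Give $(\nu_1,\nu_2)$ the label $(1,2)$ if $\dpt\nu_1(t)<\dpt\nu_2(t)$, and $(2,1)$ otherwise. So if $(x,y)$ is called at $t$, then $\dpt x(t)\le\dpt y(t)$.

We construct sequences $x_\alpha$, for $\alpha<\omega_1$, with $t-\dpt x_\alpha(t)\to\infty$. Let $x_0(t)=\emptyset$ for all $t$. For $\alpha>0$, enumerate the earlier sequences as $z_0,z_1,\dots$, allowing repetitions. Choose $t_0<t_1<\cdots$ such that, for $t\ge t_n$ and $i,j\le n$, we have $\dpt z_i(t)\le t-n$, and $z_i|t=z_j|t$ only if $z_i=z_j$. Put $x_\alpha(t)=\emptyset$ for $t<t_0$, and
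\[
 x_\alpha(t)=\{z_i|t\mapsto z_i(t)\mid i\le n\}\qquad\text{for }t_n\le t<t_{n+1}.
\]
This map has depth at most $t-n+1$, so the recursion can continue. For $\beta<\alpha$ and almost all $t$, we have $x_\alpha(t)(x_\beta|t)=x_\beta(t)$ and hence $\dpt x_\beta(t)<\dpt x_\alpha(t)$. Thus the sequences are distinct, $(x_\alpha,x_\beta)$ is called only finitely often, and $(x_\beta,x_\alpha)$ satisfies \eqref{E-predict} for almost all $t$. Lemma~\ref{L-encode} gives the clique.

\smallskip
(b) and (c). A \emph{set mapping} $f$ on $[\kappa]^{k-1}$ assigns to each $B$ a subset of $\kappa\setminus B$. A set $Z$ is \emph{free} if $f(B)\cap Z=\emptyset$ for all $B\in[Z]^{k-1}$. By Kuratowski \cite{Kur51}, there is a set mapping on $[\omega_{k-1}]^{k-1}$ with countable values and no free $k$-set. By Komj\'ath and Shelah \cite{KoS00}, for every $n$ there is $m$ such that, consistently, some set mapping $f_0$ on $[\omega_n]^4$ with finite values has no free $m$-set. For $k\ge5$ we may assume $m\ge k$, and then $f(B)=\bigcup\{f_0(B')\mid B'\in[B]^4\}\setminus B$ on $[\omega_n]^{k-1}$ has no free $m$-set either.

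So let $f$ be a set mapping on $[\kappa]^{k-1}$ with countable values and no free $m$-set. It suffices to add a clique of $G_{k,m}$ of size $\kappa$ by a ccc forcing. Put $V_t=\{0,1\}$. A condition consists of a finite set $F\subseteq\kappa$, a height $n$, distinct words $x_\alpha\in\{0,1\}^n$ for $\alpha\in F$, and the maps $g_t$ and the labels for $t<n$. A stronger condition extends all these data, subject to the following rule for every new level $t$ and all distinct $\alpha_0,\dots,\alpha_{k-1}$ from the old set $F$. If $\alpha_0\in f(\{\alpha_1,\dots,\alpha_{k-1}\})$, then $(x_{\alpha_0},\dots,x_{\alpha_{k-1}})$ satisfies \eqref{E-predict} at $t$. Otherwise this tuple is not called at $t$.

Once distinct words $x_\alpha$ of length $n+1$ are chosen, the second half of the rule can always be met at level $n$. If $\bar\nu$ has a repetition, or an entry that is none of the $x_\alpha$, we give it a label that contains the offending indices. Otherwise $\bar\nu$ enumerates the words of an $m$-set, and we take a label witnessing that this set is not free.

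In particular, any condition can be made higher, with any given $\alpha$ added to $F$. Append $0$ to the old words, give $\alpha$ a word ending in $1$ if it is new, and let $g_n$ be constantly $0$. So a generic filter yields $\kappa$ distinct sequences that satisfy the assumption of Lemma~\ref{L-encode}.

For the ccc, take uncountably many conditions. We may assume that their sets $F$ form a $\Delta$-system with root $F_0$, and that they agree on the height $n$, the maps, the labels and the words for $F_0$. Choose two of them, with sets $F$ and $F'$, such that $F\setminus F_0$ and $F'\setminus F_0$ avoid the countable set $\bigcup\{f(B)\mid B\in[F_0]^{k-1}\}$. Append $0$ to the words for $F$, and $1$ to those for $F'\setminus F_0$. The resulting words are distinct.

It remains to see that the demands \eqref{E-predict} on $g_n$ are consistent. Consider two demands with the same argument. If they stem from the same condition, they concern the same $\alpha_0$, because its words of length $n$ are distinct. Otherwise they share $\alpha_1,\dots,\alpha_{k-1}$, which therefore lie in $F_0$. By the choice of $F$ and $F'$, both ordinals $\alpha_0$ then lie in $F_0$, and again they coincide. So the two conditions are compatible.
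\end{proof}

We can now answer Kuske's question.

\begin{corollary}\label{C-CH}
The following are equivalent.
\begin{enumerate}[(a)]
\item CH fails.
\item For every $\omega$-automatic presentation $(L,h)$ of a graph with a clique of size $\cont$, there is $H\subseteq L$ in $\cerCF$ such that $h(H)$ is a clique of size $\cont$.
\item $G_{2,2}$ has no clique of size $\cont$.
\end{enumerate}
If $\cont>\aleph_\omega$, then (b) holds for hypergraphs of every arity.
\end{corollary}

\begin{proof}
Theorem~\ref{T-aleph2} shows that (a) implies (b). An uncountable language from $\cerCF$ is Borel and so has a perfect subset; hence (b) implies (c). By Theorem~\ref{T-negative}(a), (c) implies (a). The last claim follows from Theorem~\ref{T-alephomega}.
\end{proof}

Kuske also asked whether the existence of a clique of size $\cont$ is decidable. If ZFC is consistent, it cannot prove any algorithm correct for this problem. Indeed, forcing can change the truth of CH, but not the output of an algorithm on $G_{2,2}$.

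\section*{Open questions}

For $k=3$ and $k=4$ we have not determined the least cardinal that provably forces a perfect clique. Our results place it between $\aleph_k$ and $\aleph_\omega$. Is it $\aleph_k$, as it is for $k=2$?

The automaton in Lemma~\ref{L-coding} stores a whole word below its counter. We do not know whether the context-free language in Theorem~\ref{T-basis} can always be a one-counter language.

\begin{thebibliography}{BKR08}

\bibitem[BKR08]{BKR08} V.~B\'ar\'any, \L.~Kaiser, and S.~Rubin. Cardinality and counting quantifiers on omega-automatic structures. In \emph{STACS 2008}, 385--396.

\bibitem[Bla81]{Bla81} A.~Blass. A partition theorem for perfect sets. \emph{Proc. Amer. Math. Soc.} 82 (1981), 271--277.

\bibitem[Har67]{Har67} J.~Hartmanis. Context-free languages and Turing machine computations. \emph{Proc. Sympos. Appl. Math.} 19 (1967), 42--51.

\bibitem[KoS00]{KoS00} P.~Komj\'ath and S.~Shelah. Two consistency results on set mappings. \emph{J. Symbolic Logic} 65 (2000), 333--338.

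\bibitem[KuS03]{KuS03} W.~Kubi\'s and S.~Shelah. Analytic colorings. \emph{Ann. Pure Appl. Logic} 121 (2003), 145--161.

\bibitem[KV12]{KV12} W.~Kubi\'s and B.~Vejnar. Covering an uncountable square by countably many continuous functions. \emph{Proc. Amer. Math. Soc.} 140 (2012), 4359--4368.

\bibitem[Kur51]{Kur51} K.~Kuratowski. Sur une caract\'erisation des alephs. \emph{Fund. Math.} 38 (1951), 14--17.

\bibitem[Kus10]{Kus10} D.~Kuske. Is Ramsey's theorem $\omega$-automatic? In \emph{STACS 2010}, 537--548.

\bibitem[She77]{She77} S.~Shelah. A two-cardinal theorem and a combinatorial theorem. \emph{Proc. Amer. Math. Soc.} 62 (1977), 134--136.

\bibitem[She99]{She99} S.~Shelah. Borel sets with large squares. \emph{Fund. Math.} 159 (1999), 1--50.

\bibitem[Sie33]{Sie33} W.~Sierpi\'nski. Sur un probl\`eme de la th\'eorie des relations. \emph{Ann. Scuola Norm. Sup. Pisa} 2 (1933), 285--287.

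\bibitem[Sil80]{Sil80} J.~H. Silver. Counting the number of equivalence classes of Borel and coanalytic equivalence relations. \emph{Ann. Math. Logic} 18 (1980), 1--28.

\bibitem[WW26]{WW26} H.~Wang and W.~Wang. The exact complexity of generalized quantifiers in word-, tree-, and $\omega$-automatic structures. arXiv:2612.50723.

\end{thebibliography}

\end{document}
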